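\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The quantum Lov\'asz Local Lemma without commutativity:\\
generic instances up to Shearer's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Lov\'asz Local Lemma states that local projectors whose relative ranks satisfy Shearer's criterion have a common zero state. Such a state can be prepared efficiently if the projectors commute. Without commutativity, the known general algorithm depends on a spectral gap assumption.

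We prove this assumption for Haar-random projectors, on every interaction hypergraph, with any constant slack in Shearer's criterion. The gap is independent of the system size, and qudits of polynomial dimension suffice. Generic instances can therefore be solved in quantum polynomial time up to the threshold for the existence of a solution. We also show that random translation-invariant spin systems of large constant local dimension are gapped up to Shearer's bound. For spin chains, this bound is the frustration threshold. The main step is a spectral gap for a Markov chain on witness directed acyclic graphs.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) shows that a family of unlikely and sparsely dependent ``flaws'' can all be avoided at once. In the symmetric form, each flaw has probability at most $p$ and depends on at most $d$ flaws, counting itself, where $epd\le 1$. The optimal condition for a given dependency graph is due to Shearer \cite{Shearer}. When the flaws are determined by independent variables, the resampling algorithm of Moser \& Tardos \cite{MT} finds a flawless state efficiently up to Shearer's bound \cite{KS}.

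Extensions of this algorithm have repeatedly turned on commutativity. Harris, Iliopoulos \& Kolmogorov \cite{HIK} showed that most of the classical theory follows from a single algebraic fact: the matrices attached to \emph{independent} flaws commute. Products of these matrices are then indexed by witness directed acyclic graphs (wdags), and Shearer's criterion says that the total weight of the wdags is finite.

The same structure appears in the quantum LLL of Ambainis, Kempe \& Sattath \cite{AKS}. There are now $n$ qudits of dimension $q$. A flaw $f$ is an orthogonal projector $\Pi_f$ acting on a few of them, and its relative rank $p_f$ takes the place of a probability. A flawless state is a zero vector of the Hamiltonian $\sum_f\Pi_f$; if one exists, the Hamiltonian is called frustration-free. Shearer's criterion is again sufficient \cite{SMLM}. It is also necessary for generic projectors on suitably large qudits, as shown by He, Li, Sun \& Zhang \cite{HLSZ}.

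The question raised in \cite{AKS} is whether a flawless state can be prepared efficiently. The answer is yes if \emph{all} the projectors commute \cite{SA,SCV}. This is a strong restriction, since generic projectors which share a qudit do not commute. For the general case, Gily\'en \& Sattath \cite{GS} gave an algorithm which is efficient provided that every partial sum $H_S=\sum_{f\in S}\Pi_f$ has an inverse-polynomial spectral gap. The rank condition alone does not imply such a gap.

We show that the gap is present in almost all instances, throughout Shearer's region.

\begin{theorem}\label{main}
For every $k$ and $\eps>0$ there are constants $\gamma,C>0$ with the following property. Consider $n$ qudits of dimension $q\ge C(m+n)^{20}$. Fix any $m$ supports of size at most $k$, and any ranks for which $(1+\eps)p$ satisfies Shearer's criterion. Draw the projectors $\Pi_f$ independently from the Haar measure. Then, with probability at least $1-\exp(-q^{1/10})$, both of the following hold.
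\begin{enumerate}
\item For every set of flaws $S$, every nonzero eigenvalue of $H_S$ is at least $\gamma$.
\item For every $\eta>0$, a quantum algorithm prepares the maximally mixed state on the flawless subspace, to trace distance $\eta$. It uses $\mathrm{poly}(m,n,\log q,\log\frac1\eta)$ gates and controlled reflections $1-2\Pi_f$.
\end{enumerate}
Under the symmetric criterion $(1+\eps)epd\le1$, no bound on the support sizes is needed.
\end{theorem}

There is no restriction on the degree or the geometry of the dependency graph. For constant $k$ and polynomial $q$, the projectors are matrices of polynomial size, and the algorithm runs in polynomial time in the usual sense.

On lattices the dimension $q$ need not grow with the system, and a single random projector can be used everywhere. Let $p_c(D)$ be the supremum of the values $p$ which satisfy Shearer's criterion on every finite set of edges of $\mathbb Z^D$, where two edges are dependent if they meet.

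\begin{theorem}\label{lattice}
Let $0<p<p_c(D)$. Draw one Haar-random projector of rank $\lfloor pq^2\rfloor$ on $\mathbb C^q\otimes\mathbb C^q$, and place it on every positively oriented edge of $\mathbb Z^D$. There is $\gamma=\gamma(p,D)>0$ such that, with probability tending to one as $q\to\infty$, the Hamiltonian of every finite edge set is frustration-free with spectral gap at least $\gamma$.
\end{theorem}

For chains we have $p_c(1)=1/4$, which is the frustration threshold found by Movassagh et al.\ \cite{Mov}. Gaps for random translation-invariant models were previously proved with positive probability by Lemm \cite{Lemm} and Jauslin \& Lemm \cite{JL}, and with high probability for small ranks by Hunter-Jones \& Lemm \cite{HL}. To our knowledge, no high-probability result reaching Shearer's bound was known, even for chains.

We stress that these results concern random projectors on large qudits. The question of \cite{AKS} remains open for worst-case non-commuting projectors.

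\subsection{Overview of our approach}

In \cite{HIK}, wdags index the terms of a union bound. Here they index the basis of a Hilbert space. A random constraint on large qudits behaves like an operator which prepends or deletes a node of a wdag. The Hamiltonian then becomes the generator of a Markov chain, in which a node labeled $f$ arrives at rate $p_f$ and each source node leaves at rate one. This chain has a stationary distribution exactly when Shearer's criterion holds.

Our main step is to show that the chain has a spectral gap which does not depend on the number of flaws. The key property is that a new node is never affected by an older one. This lets us bound the survival of old nodes by a subcritical branching process.

We then transfer the gap to random matrices. A moment calculation only confines the low eigenvalues to a neighborhood of zero, so we use an induction over sets of flaws to show that they vanish exactly.

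Several ingredients have precedents. The limit of random matrices on overlapping tensor factors was identified by Charlesworth \& Collins \cite{CC}, and norm convergence for a fixed system was proved by Chen, Garza-Vargas \& van Handel \cite{CGH}. For a fixed graph, closely related ground-state projections were studied in Hecke algebras by Raum \& Skalski \cite{RS}. We need bounds for growing systems. Our comparison uses the idea of forcing recorded indices to be distinct, which comes from the path-recording method of Ma \& Huang \cite{MH}. The algorithm itself is that of \cite{GS}.

\subsection{Outline of the paper}

In Section~\ref{sec:wdag} we collect bounds on sums over wdags. In Section~\ref{sec:chain} we prove the gap for the Markov chain, and in Section~\ref{sec:op} we convert it into two operator inequalities. In Section~\ref{sec:random} we transfer these to random projectors. We analyze the algorithm in Section~\ref{sec:alg}, and treat translation-invariant systems in Section~\ref{sec:lattice}.

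\subsection{Definitions}

Let $\cF$ be a set of $m$ flaws. Each flaw $f$ has a nonempty support $\var(f)\subseteq[n]$ and a projector $\Pi_f$ of rank $r_f\ge1$ on these qudits, extended by the identity on the others. Put $N_f=q^{|\var(f)|}$ and $p_f=r_f/N_f$. We write $f\simeq g$ if the supports meet, and $f\sim g$ if moreover $f\ne g$. Let $\overline\Gamma(f)=\{g:g\simeq f\}$. For $S\subseteq\cF$, let $P_S$ be the projector onto $\ker H_S$. We abbreviate $S\cup\{f\}$ as $S+f$.

A word $f_1\cdots f_t$ over $\cF$ defines a \emph{wdag} with nodes $v_1,\dots,v_t$, labels $L(v_i)=f_i$, and an edge $v_i\to v_j$ whenever $i<j$ and $f_i\simeq f_j$. We identify isomorphic wdags. Two words give the same wdag exactly when they differ by swaps of consecutive letters $f\not\simeq g$, so wdags can be multiplied by concatenation. In particular, $fG$ is obtained by \emph{prepending} a source labeled $f$ to $G$. We define the weights
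\[
w(G)=\prod_{v\in G}p_{L(v)},\qquad w_\eps(G)=(1+\eps)^{|G|}w(G).
\]
Let $\fW_S$ be the set of wdags with labels in $S$, including the empty one. Put $\fW=\fW_\cF$ and $W_S=\sum_{G\in\fW_S}w(G)$. Following \cite{KS}, we use \emph{Shearer's criterion} in the equivalent form $W_\cF<\infty$.

\section{Sums over wdags}\label{sec:wdag}

Let $\fC_f$ be the set of wdags all of whose sinks have labels in $\overline\Gamma(f)$, including the empty one. For a wdag $G$, let $G[f]$ consist of the nodes with labels in $\overline\Gamma(f)$ together with their ancestors. Then $G=G[f]\,G'$, and this is the unique factorization of $G$ into a member of $\fC_f$ followed by a wdag with no label in $\overline\Gamma(f)$.

\begin{definition}
The instance is \emph{$(\eps,B)$-bounded} if $\sum_{G\in\fC_f}w_\eps(G)\le B$ for all $f$.
\end{definition}

This property is inherited by subsets of $\cF$. It implies $B\ge 1$ and $\sum_{g\simeq f}p_g\le B$.

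\begin{observation}\label{sums}
Suppose the instance is $(\eps,B)$-bounded. Let $S\subseteq\cF$, $f\in\cF$ and $U=S\setminus\overline\Gamma(f)$.
\begin{enumerate}
\item We have $W_S\le BW_U$ and $W_S\le B^m$.
\item If $f\notin S$, then $1/W_{S+f}=1/W_S-p_f/W_U$.
\item If $f\notin S$, then $(1+\eps)p_f<W_U/W_S$.
\end{enumerate}
The first two statements also hold with $(1+\eps)p$ in place of $p$.
\end{observation}
\begin{proof}
Let $\beta\le B$ be the total weight of $\fC_f\cap\fW_S$. The factorization above gives $W_S=\beta W_U$, and iterating this gives $W_S\le B^m$.

Now let $f\notin S$, and take a wdag in $\fW_{S+f}$. Repeatedly split off the first node labeled $f$, along with its ancestors. This writes the wdag uniquely as $(G_1f)\cdots(G_tf)G'$ with $G_i\in\fC_f\cap\fW_S$ and $G'\in\fW_S$. So $W_{S+f}=W_S\sum_t(p_f\beta)^t$, which gives (2). These arguments apply equally to the weights $w_\eps$. Convergence of the geometric series for those weights gives (3).
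\end{proof}

\begin{proposition}\label{criteria}
\begin{enumerate}
\item If $p_f\le p$ and $|\overline\Gamma(f)|\le d$ for all $f$, where $(1+\eps)epd\le1$, then the instance is $(\eps,e)$-bounded.
\item If $(1+\eps)^2p$ satisfies Shearer's criterion and all supports have size at most $k$, then the instance is $(\eps,(1+1/\eps)^k)$-bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
The wdags $Gf$ with $G\in\fC_f$ are those with a single sink, labeled $f$. Under the symmetric criterion, their total weight is at most $e$ times the weight of $f$; see \cite[Section 3.2]{HIK}. Applying this to the weights $w_\eps$ gives (1).

For (2), compute all sums with the weights $w_\eps$. Let $K\subseteq S$ consist of the flaws of $S$ which contain a given qudit. As before, a wdag in $\fW_S$ is uniquely a product of single-sink wdags, in each of which the sink is the only node labeled from $K$, followed by a member of $\fW_{S\setminus K}$. Let $x$ be the total weight of such single-sink wdags. Since one more factor of $1+\eps$ preserves convergence, we have $(1+\eps)x<1$. So $W_S/W_{S\setminus K}=1/(1-x)\le1+1/\eps$. Apply this successively to the qudits of $f$, and note that the weight of $\fC_f$ is $W_\cF/W_{\cF\setminus\overline\Gamma(f)}$.
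\end{proof}

After adjusting $\eps$, either hypothesis of Theorem~\ref{main} gives a bounded instance. \textbf{From now on the instance is $(\eps,B)$-bounded, and a ``constant'' is a positive number depending only on $\eps$ and $B$.}

\section{A Markov chain on wdags}\label{sec:chain}

Give each flaw $f$ two independent Poisson clocks: an \emph{arrival} clock of rate $p_f$ and a \emph{service} clock of rate one. At an arrival, prepend $f$ to the current wdag. At a service, delete the source labeled $f$, if there is one. This chain has bounded rates and is reversible with respect to $w$. Its Dirichlet form is
\begin{equation}\label{dirichlet}
\sum_{f,G}w(fG)\,|u(fG)-u(G)|^2 .
\end{equation}

Let $X_t(G)$ be the chain started from $G$, using the same clocks for every $G$, and let $X_t=X_t(\emptyset)$. An \emph{$f$-opening} is a time $t$ at which the service clock of $f$ rings while $X_{t-}$ has no label in $\overline\Gamma(f)$.

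\begin{observation}\label{lifo}
We have $X_t(G)=X_t\,O_t$, where $O_t$ consists of the surviving nodes of $G$. A node $v\in G$ is deleted at the first $L(v)$-opening after all its in-neighbors in $G$ have been deleted.
\end{observation}
\begin{proof}
Arrivals clearly preserve the factorization. Consider a service of $f$ in state $XO$. If $X$ has a label in $\overline\Gamma(f)$, then any source of $XO$ labeled $f$ lies in $X$. Otherwise the service is an $f$-opening, and $XO$ has a source labeled $f$ exactly when $O$ does.
\end{proof}

The first part of the next lemma plays the role of the Witness Tree Lemma.

\begin{lemma}\label{openings}
\begin{enumerate}
\item For all $t\ge0$ and $G\in\fC_f$, we have $\Pr(X_t[f]=G)\le w(G)$.
\item For every $\delta>0$ there is $t_0=t_0(\delta,\eps,B)$ such that, for all $f$ and $s\ge0$, the interval $(s,s+t_0]$ contains an $f$-opening with probability at least $1-\delta$.
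\end{enumerate}
\end{lemma}
\begin{proof}
The process $X_t[f]$ is itself a Markov chain on $\fC_f$. Indeed, an arrival of $g$ changes it from $G$ to $gG$ if $gG\in\fC_f$, and otherwise has no effect on it. Also, the sources of $X_t[f]$ are sources of $X_t$, and deleting one of them leaves a member of $\fC_f$. This chain is reversible with respect to $w$. So its transition probability from $\emptyset$ to $G$ is $w(G)$ times that from $G$ to $\emptyset$, which gives (1).

For (2), let $u_t(G)$ be the probability that this chain, started at $G$, sees no $f$-opening by time $t$. This is its survival probability when it is killed at rate one in state $\emptyset$. Thus $u_t=e^{-tA}\vec1$, where $A$ is the positive operator on $\ell^2(\fC_f,w)$ with
\[
\langle u,Au\rangle=|u(\emptyset)|^2+\sum_{g,G:\ gG\in\fC_f}w(gG)\,|u(gG)-u(G)|^2 .
\]
Since $\|\vec1\|^2\le B$ and $\lambda e^{-2t\lambda}\le1/t$ for $\lambda\ge 0$, we have $\langle u_t,Au_t\rangle\le B/t$.

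Let $a_r\ge 0$ be given by $a_r^2=\sum_{G\in\fC_f,\,|G|=r}w(G)u_t(G)^2$. Then $a_0\le\sqrt{B/t}$. Write each member of $\fC_f$ of size $r+1$ as $gG$, by choosing one of its sources. Here $g$ must be dependent with $f$ or with a label of $G$. So, for a fixed $G$, the possible letters $g$ have $\sum_gp_g\le(r+1)B$. The triangle inequality gives
\[
a_{r+1}\le\sqrt{B/t}+\sqrt{(r+1)B}\;a_r .
\]
Hence $a_r\le c_r/\sqrt t$, where $c_r$ depends only on $r$ and $B$. By (1) and Cauchy--Schwarz, for any $R$, the probability of no $f$-opening in $(s,s+t]$ is at most
\[
\sum_{G\in\fC_f}w(G)u_t(G)\le\sqrt{B/t}\,\sum_{r<R}c_r+B(1+\eps)^{-R}.
\]
Choose first $R$ and then $t$ to make this at most $\delta$.
\end{proof}

\begin{lemma}\label{forget}
There is a constant $\tau\ge1$ such that, for every wdag $G$ and integer $b\ge0$,
\[
\Pr\bigl(X_{b\tau}(G)\ne X_{b\tau}\bigr)\le 2^{-b}(1+\eps)^{|G|/2}.
\]
\end{lemma}
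\begin{proof}
Divide time into blocks of length $\tau$. In block $b$, run a new copy of the chain from the empty wdag, using the clocks of that block. Let $Y_b$ be its final state, and define the openings of the block with respect to this copy. These data are independent from block to block. By Observation~\ref{lifo}, the wdag $X_{b\tau}(G)$ is $Y_b$ followed by the surviving part of $X_{(b-1)\tau}(G)$.

Say that a block \emph{serves} the word $f_1\cdots f_j$ if it contains openings for $f_1,\dots,f_j$ at increasing times. We define multisets of words $\mathcal A_0,\mathcal A_1,\dots$ as follows. The multiset $\mathcal A_0$ consists of one word representing $G$. A word $f_1\cdots f_l\in\mathcal A_{b-1}$ has one child in $\mathcal A_b$ for each $j\le l$ such that block $b$ does not serve $f_1\cdots f_j$. This child is
\[
y\,f_jf_{j+1}\cdots f_l,\qquad\text{where $y$ is a word representing $Y_b[f_j]$.}
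\]

We claim that, for every directed path of $X_{b\tau}(G)$ ending at a node of $G$, the labels of the path form a subsequence of some word in $\mathcal A_b$. This is clear for $b=0$. For the induction step, take such a path $v_1,\dots,v_s$. Let $v_i$ be its first node outside $Y_b$. Then $v_i,\dots,v_s$ all belong to $X_{(b-1)\tau}(G)$, and $v_i$ survives block $b$.

Starting from $v_i$, walk backward in $X_{(b-1)\tau}(G)$ until reaching a source, always moving to an in-neighbor which is deleted last. Here a node surviving the block is regarded as deleted at time $\infty$. This gives a path $u_1,\dots,u_h=v_i$. By Observation~\ref{lifo}, each of its nodes is deleted at the first suitable opening after the deletion of its predecessor. Since $v_i$ survives, the block does not serve $L(u_1)\cdots L(u_h)$.

By induction, the labels of $u_1,\dots,u_h,v_{i+1},\dots,v_s$ form a subsequence of some word $f_1\cdots f_l\in\mathcal A_{b-1}$. Let $j$ be the position matched to $v_i$. The block does not serve $f_1\cdots f_j$, so there is a child at position $j$. The nodes $v_1,\dots,v_{i-1}$ form a path in $Y_b[f_j]$, so their labels are a subsequence of $y$. This child proves the claim.

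In particular, if $X_{b\tau}(G)\ne X_{b\tau}$, then some node of $G$ survives and $\mathcal A_b$ is nonempty. Let $z=\sqrt{1+\eps}$ and $M_b=\sum_{a\in\mathcal A_b}z^{|a|}$. It remains to show that $\bE M_b\le\frac12\bE M_{b-1}$.

Take $\tau=Nt_0(\delta,\eps,B)$, for parameters $N,\delta$ to be chosen, where we may assume $t_0\ge1$. Lemma~\ref{openings}(2) shows that a fixed word of length at most $N$ is served with probability at least $1-N\delta$. Lemma~\ref{openings}(1) gives $\bE z^{2|Y_b[f]|}\le B$. By Cauchy--Schwarz, the expected contribution of the children of a word of length $l$ is at most
\[
\sum_{j=1}^l z^{l-j+1}\sqrt{B\Pr(f_1\cdots f_j\text{ is not served})}
\le z^l\sqrt B\Bigl(N\sqrt{N\delta}+\sum_{j>N}z^{1-j}\Bigr).
\]
Choosing first $N$ and then $\delta$ makes this at most $z^l/2$.
\end{proof}

Let $\Lambda_f$ be the isometry of $\ell^2(\fW)$ which sends the basis vector $G$ to $fG$, and put
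\[
Q=\sum_f(\Lambda_f-\sqrt{p_f})(\Lambda_f^*-\sqrt{p_f}).
\]

\begin{theorem}\label{chaingap}
The kernel of $Q$ is spanned by the vector $\sqrt w$. On its orthogonal complement we have $Q\ge\gamma_0$, for a constant $\gamma_0\le1$.
\end{theorem}
\begin{proof}
For $\phi=\sqrt w\,u$, the value $\langle\phi,Q\phi\rangle$ equals (\ref{dirichlet}). So $Q\sqrt w=0$, and $e^{-tQ}$ is unitarily equivalent to the semigroup of the chain. Suppose that $u$ has finite support and $\sum_Gw(G)u(G)=0$. By Lemma~\ref{forget},
\[
\langle\phi,e^{-b\tau Q}\phi\rangle=\sum_Gw(G)\overline{u(G)}\;\bE\bigl[u(X_{b\tau}(G))-u(X_{b\tau})\bigr]\le C_u2^{-b},
\]
where $C_u$ does not depend on $b$. Letting $b\to\infty$ shows that the spectral measure of $\phi$ is supported on $[\gamma_0,\infty)$, for $\gamma_0=(\ln2)/\tau$. Such vectors $\phi$ are dense in the orthogonal complement of $\sqrt w$.
\end{proof}

\section{Operator bounds}\label{sec:op}

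We next isolate the algebraic properties of prepending. They are a variant of the Toeplitz relations of a right-angled Artin monoid \cite{CL}.

\begin{definition}\label{system}
A \emph{prepend system} consists of isometries $\ell_f$ and orthogonal projectors $e_f$ on a Hilbert space, such that:
\begin{enumerate}
\item $e_f\ell_f=\ell_f$ for all $f$;
\item $e_fe_g=0$ if $f\sim g$;
\item each of $e_f,\ell_f,\ell_f^*$ commutes with each of $e_g,\ell_g,\ell_g^*$ if $f\not\simeq g$.
\end{enumerate}
Its \emph{constraints} are the operators $h_f=e_f-\sqrt{p_f}(\ell_f+\ell_f^*)+p_f$.
\end{definition}

Note that $h_f=t_f^*t_f$ for $t_f=e_f-\sqrt{p_f}\ell_f$, so $0\le h_f\le4$. For any family of operators $h_f$ we write $J_S=\sum_{f\in S}h_f$. Define the constants
\[
\gamma_1=\frac{\gamma_0}{2B},\qquad\qquad\kappa=\frac{1-(1+\eps)^{-1/2}}{2\sqrt B}.
\]

\begin{proposition}\label{model}
In any prepend system, let $S\subseteq\cF$ and let $\phi,\zeta$ be vectors. Then
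\begin{equation}\label{A}
\gamma_1\langle\phi,J_S\phi\rangle\le\|J_S\phi\|^2 .
\end{equation}
Moreover, for $f\notin S$ and $U=S\setminus\overline\Gamma(f)$, we have
\begin{equation}\label{B}
\kappa^2\|h_f\phi\|^2\le2\|h_f\phi-J_S\zeta\|^2+128\gamma_1^{-2}\|J_U\phi\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
We may assume that the space is graded by the nonnegative integers, with $e_f$ preserving the degree and $\ell_f$ raising it by one. To see this, let $s_f$ be the shift in coordinate $f$ on $\ell^2(\mathbb Z_{\ge0}^\cF)$. The operators $\ell_f\otimes s_f$ and $e_f\otimes1$ form a graded prepend system. The normalized indicator of a large cube is almost fixed by all $s_f$ and $s_f^*$. Tensoring $\phi,\zeta$ with it, we recover (\ref{A}) and (\ref{B}) for the original system in the limit.

Fix $S$, and let $V=\bigcap_{g\in S}\ker\ell_g^*$. For a wdag $G=g_1\cdots g_t\in\fW_S$, the product $\ell_G=\ell_{g_1}\cdots\ell_{g_t}$ is well-defined. We have $\ell_g^*\ell_{g'}=0$ for $g\sim g'$. So, for $\xi\in V$ and $g\in S$, the vector $\ell_g^*\ell_G\xi$ equals $\ell_{G'}\xi$ if $G=gG'$, and vanishes if $G$ has no source labeled $g$. It follows that the subspaces $\ell_GV$ are mutually orthogonal.

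These subspaces also span the whole space. Indeed, the projectors $\ell_g\ell_g^*$ commute and preserve the degree. So a homogeneous vector is the sum of an element of $V$ and of vectors $\ell_g\phi_g$ with $\phi_g$ of lower degree, and we can use induction. We thus identify the space with $\ell^2(\fW_S)\otimes V$, so that $\ell_g=\Lambda_g\otimes1$.

For $g\in S$, let $e'_g=e_g-\ell_g\ell_g^*$. These are commuting projectors. We have $e'_g\ell_{g'}=0$ for $g'\simeq g$, while $e'_g$ commutes with the other $\ell_{g'}$ and their adjoints. So $e'_g$ preserves $V$, and it acts as $\chi_g\otimes e'_g|_V$, where $\chi_g$ projects onto the wdags with no label in $\overline\Gamma(g)$. Therefore
\[
J_S=Q_S\otimes1+\sum_{g\in S}\chi_g\otimes e'_g|_V,
\]
where $Q_S$ is the operator of Theorem~\ref{chaingap} for the flaw set $S$.

Split $V$ into joint eigenspaces of the $e'_g$. On the part where they all vanish, $J_S$ acts as $Q_S$. On any other part, it is at least $Q_S+\chi_g$ for some $g$. Let $\psi=\sqrt{w/W_S}$. Observation~\ref{sums}(1) gives $\|\chi_g\psi\|^2\ge1/B$. Since two projectors satisfy $\|P+P'\|\le1+\|PP'\|$, we get
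\[
Q_S+\chi_g\ge\gamma_0\bigl(2-\psi\psi^*-(1-\chi_g)\bigr)\ge\gamma_0\bigl(1-\sqrt{1-1/B}\bigr)\ge\gamma_1 .
\]
This proves (\ref{A}). It also shows that $\ker J_S$ consists of the vectors
\[
\Phi_S\xi:=\sum_{G\in\fW_S}\sqrt{w(G)}\,\ell_G\xi,\qquad\text{where $e_g\xi=0$ for all $g\in S$.}
\]

For (\ref{B}), let $P$ be the projector onto $\ker J_S$. First suppose that $J_U\phi=0$. The vector $\theta=t_f\phi$ lies in $\ker J_U$ and is fixed by $e_f$. So $\theta=\Phi_U\xi$, where $\xi=\prod_{g\in U}(1-e_g)\theta$ is also fixed by $e_f$. Then $e_g\xi=0$ for $g\sim f$, and hence for every $g\in S$. Thus $\Phi_S\xi\in\ker J_S$, and
\[
\|\Phi_S\xi\|^2=W_S\|\xi\|^2,\qquad\langle\Phi_S\xi,\theta\rangle=W_U\|\xi\|^2=\|\theta\|^2 .
\]
So $\|P\theta\|\ge\sqrt{W_U/W_S}\,\|\theta\|$. Since $h_f\phi=\theta-\sqrt{p_f}\,\ell_f^*\theta$, Observation~\ref{sums} gives
\[
\|Ph_f\phi\|\ge\bigl(\sqrt{W_U/W_S}-\sqrt{p_f}\bigr)\|\theta\|\ge2\kappa\|\theta\|\ge\kappa\|h_f\phi\| .
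\]
By (\ref{A}), a general vector $\phi$ is within distance $\|J_U\phi\|/\gamma_1$ of $\ker J_U$. As $\|h_f\|\le4$ and $\kappa\le1$, we obtain
\[
\|h_f\phi-J_S\zeta\|\ge\|Ph_f\phi\|\ge\kappa\|h_f\phi\|-8\|J_U\phi\|/\gamma_1 .
\]
Rearranging and squaring gives (\ref{B}).
\end{proof}

\section{Random projectors}\label{sec:random}

Let $T_f$ be independent $r_f\times N_f$ matrices, with independent centered complex Gaussian entries of variance $1/N_f$. The projector onto $\ran T_f^*$ is Haar-distributed, and we take it to be $\Pi_f$. In this section we set $h_f=T_f^*T_f$ and $J_S=\sum_{f\in S}h_f$, so that $\ker J_S=\ker H_S$.

\subsection{Approximation by a prepend system}

Let $\Omega$ be the probability space of the Gaussian entries. We regard $h_f$ as a multiplication operator on $(\mathbb C^q)^{\otimes n}\otimes L^2(\Omega)$. Let $\cP_K$ be the subspace of polynomials of degree at most $K$ in the entries and their conjugates.

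We use the orthonormal basis of $L^2(\Omega)$ given by complex Hermite polynomials. It is indexed by the finite multisets $F$ of symbols $c(f,\alpha,a)$ and $d(f,\alpha,a)$, where $\alpha\in[r_f]$ and $a\in[q]^{\var(f)}$. The degree is $|F|$. Each symbol has a creation operator, which adds one copy of it to $F$ and multiplies by $\sqrt{\mu+1}$, where $\mu$ is its previous multiplicity. With a suitable choice of signs, multiplication by $\sqrt{N_f}\,T_f[\alpha,a]$ is the adjoint of the creation operator for $c(f,\alpha,a)$, minus the creation operator for $d(f,\alpha,a)$.

Thus $T_f=L_f^*-\sqrt{p_f}R_f$ where, writing $y$ for the values of the qudits outside $\var(f)$,
\begin{align}
L_f|\alpha,y,F\rangle&=N_f^{-1/2}\sum_a\sqrt{\mu+1}\;|a,y,F+c(f,\alpha,a)\rangle,\label{Ldef}\\
R_f|a,y,F\rangle&=r_f^{-1/2}\sum_\alpha\sqrt{\mu+1}\;|\alpha,y,F+d(f,\alpha,a)\rangle.\label{Rdef}
\end{align}

\begin{lemma}\label{compare}
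There is a prepend system on a larger Hilbert space whose constraints $\tilde h_f$ satisfy
\[
\|(h_f-\tilde h_f)\phi\|\le O\bigl(\sqrt{nK^3/q}\bigr)\|\phi\|\qquad\text{for all $\phi\in\cP_K$, whenever $1\le nK^3\le q$.}
\]
\end{lemma}
\begin{proof}
Enlarge the spaces by letting all row indices and qudit values, including those inside symbols, range over the positive integers. Define $\tilde L_f$ as in (\ref{Ldef}), except that each coordinate $a_v$ ranges over the first $q$ integers which are not the $v$-coordinate of any $c$-symbol in $F$. Define $\tilde R_f$ as in (\ref{Rdef}), except that $\alpha$ ranges over the first $r_f$ integers which are not the row index of any symbol $d(f,\cdot,\cdot)$ in $F$. In both cases $\mu=0$.

Consider a basis vector occurring in the image of $\tilde L_f$, and any $v\in\var(f)$. The added symbol is the only $c$-symbol whose $v$-coordinate equals the current value of qudit $v$. So we can recover this symbol, and with it the input. Hence $\tilde L_f$ is an isometry. Moreover, if $f\sim g$, then a shared qudit distinguishes the images of $\tilde L_f$ and $\tilde L_g$, so these are orthogonal. In the same way, the current row index identifies the symbol added by $\tilde R_f$, so $\tilde R_f$ is an isometry.

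Put $e_f=\tilde L_f\tilde L_f^*$ and $\ell_f=\tilde L_f\tilde R_f$. The first two conditions of Definition~\ref{system} follow. For the third, view $F$ as having one register for each flaw. The operators for $f$ change only the qudits $\var(f)$ and the register of $f$. Apart from these, they only read the registers of the neighbors of $f$. So if $f\not\simeq g$ and we fix all other registers, the two families act on different tensor factors. We thus have a prepend system, and its constraints are $\tilde h_f=\tilde T_f^*\tilde T_f$ for $\tilde T_f=\tilde L_f^*-\sqrt{p_f}\tilde R_f$.

Now restrict $L_f-\tilde L_f$ to the original basis vectors with $|F|\le K$. The two sums agree on every $a\in[q]^{\var(f)}$ whose coordinates are all unused. So each column has at most $2nKN_f/q$ nonzero entries, each of squared modulus at most $(K+1)/N_f$. Each row has at most $K+1$ nonzero entries, one for each choice of the added symbol. By Cauchy--Schwarz, the squared norm is at most $2nK(K+1)^2/q$. The same bound holds for $\sqrt{p_f}(R_f-\tilde R_f)$, whose columns have at most $2K$ nonzero entries of that size.

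The adjoints of all four operators delete a symbol, so they map original vectors of degree at most $K$ to original vectors of degree at most $K$. By duality, their differences obey the same bounds. The lemma now follows from $\|\tilde T_f\|\le2$ and the identity
\[
h_f-\tilde h_f=(T_f^*-\tilde T_f^*)T_f+\tilde T_f^*(T_f-\tilde T_f).\qedhere
\]
\end{proof}

\subsection{From moments to eigenvalues}

Each inequality in Proposition~\ref{model} says that a certain self-adjoint operator $Y$, acting on pairs $(\phi,\zeta)$, is positive. Here $Y$ is a $2\times2$ matrix of polynomials of degree at most two in the $h_f$. The absolute values of its coefficients sum to at most some $M=O(m^2)$, with $M\ge 1$. Evaluate $Y$ at the random matrices $h_f$, and let $Y_K$ be the compression of this multiplication operator to $\cP_K\oplus\cP_K$.

\begin{lemma}\label{moments}
Let $0<\delta\le1$, and suppose that $-\delta/2\le Y_{4s}\le25M$. Then the random matrix $Y$ satisfies $Y\ge-\delta$ with probability at least $1-2q^n\exp(-s\delta/(26M))$.
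\end{lemma}
\begin{proof}
Let $Z=25M-Y$. Each application of $Z$ raises the degree by at most four. So, for a non-random unit vector $\xi$, the vector $Z^s\xi$ is unchanged if we replace $Y$ by $Y_{4s}$. Hence $\bE\|Z^s\xi\|^2\le(25M+\delta/2)^{2s}$. Summing over a basis gives $\bE\tr Z^{2s}\le2q^n(25M+\delta/2)^{2s}$. If $Y$ has an eigenvalue below $-\delta$, then $\tr Z^{2s}\ge(25M+\delta)^{2s}$. Now apply Markov's inequality.
\end{proof}

Let $c_0=(1-(1+\eps)^{-1/2})^2/4$. We call the matrices $h_f$ \emph{$\delta$-good} if $c_0\Pi_f\le h_f\le9\Pi_f$ for all $f$, and all the inequalities (\ref{A}) and (\ref{B}) hold after adding $\delta(\|\phi\|^2+\|\zeta\|^2)$ to their right-hand sides.

\begin{proposition}\label{good}
For every constant $\delta\le 1$ there is a constant $C$ such that, if $q\ge C(m+n)^{20}$, the matrices are $\delta$-good with probability at least $1-\exp(-q^{1/10})$.
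\end{proposition}
\begin{proof}
Take $s=\lfloor q^{1/4}\rfloor$. By Lemma~\ref{compare}, the operators $h_f$ and $\tilde h_f$ differ on $\cP_{4s+2}$ by at most $\nu=O(\sqrt n\,q^{-1/8})$. For large $C$ we have $9M\nu\le\delta/2$. Since $\|\tilde h_f\|\le4$, products of two such operators differ on $\cP_{4s}$ by at most $9\nu$. Proposition~\ref{model} shows that $Y$, evaluated at the $\tilde h_f$, lies between $0$ and $16M$. So Lemma~\ref{moments} applies. The probability that any of the inequalities fails is at most
\[
(m+1)2^m\cdot2q^n\exp\bigl(-\Omega(q^{1/4}/m^2)\bigr)\le\tfrac12\exp(-q^{1/10}).
\]

For the remaining condition, let $x=1/(1+\eps)$. Observation~\ref{sums}(3) gives $p_f<x$. The Bai--Yin theorem \cite[Chapter 5]{BS} states that the extreme singular values of an $\lfloor xN\rfloor\times N$ Gaussian matrix with variance $1/N$ converge to $1\pm\sqrt x$. By Gaussian concentration, they lie in $[\sqrt{c_0},3]$ with probability $1-e^{-\Omega(N)}$. Deleting rows preserves this. Since $N_f\ge q$, a union bound over $f$ finishes the proof.
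\end{proof}

\subsection{The spectral gap}

The approximate form of (\ref{A}) still allows very small positive eigenvalues. We exclude them using (\ref{B}). This step is deterministic.

\begin{theorem}\label{gap}
There is a constant $\delta$ such that, if the matrices are $\delta$-good, the following hold for every $S\subseteq\cF$.
\begin{enumerate}
\item Every nonzero eigenvalue of $H_S$ is at least $\gamma_1/18$.
\item For $f\notin S$ and $U=S\setminus\overline\Gamma(f)$, the operator $\Pi_fP_S$ has range $\ran(\Pi_fP_U)$, and its nonzero singular values are at least $\kappa/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We show by induction on $|S|$ that the nonzero eigenvalues of $J_S$ are at least $\gamma_1/2$. This gives (1), since $J_S\le9H_S$ and the kernels agree. The case $S=\emptyset$ is vacuous. Assume the statement for $S$, and let $f\notin S$.

We first prove (2). Take a unit vector $\psi\in\ran(\Pi_fP_U)$. As $h_f$ commutes with $P_U$, we can write $\psi=h_f\phi$ with $J_U\phi=0$ and $\|\phi\|\le1/c_0$. By the induction hypothesis, we can write $(1-P_S)\psi=J_S\zeta$ with $\|\zeta\|\le2/\gamma_1$. The approximate form of (\ref{B}) gives
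\[
\kappa^2\le2\|P_S\psi\|^2+\delta(c_0^{-2}+4\gamma_1^{-2}).
\]
For small $\delta$, this implies $\|P_S\psi\|\ge\kappa/2$. Now $\Pi_fP_S$ maps into $\ran(\Pi_fP_U)$, and we have just bounded its adjoint from below on that space. This proves (2).

Next let $\phi$ be a unit eigenvector of $J_{S+f}$ with eigenvalue $\lambda>0$. Then $\|(1-P_S)\phi\|^2\le2\lambda/\gamma_1$ and $\|\Pi_f\phi\|^2\le\lambda/c_0$. The vector $P_S\phi$ is orthogonal to $\ker H_{S+f}$, so (2) gives
\[
\tfrac\kappa2\|P_S\phi\|\le\|\Pi_fP_S\phi\|\le\|\Pi_f\phi\|+\|(1-P_S)\phi\| .
\]
Together, these bounds show that $\lambda\ge\gamma_2$, for a constant $\gamma_2$ which does not depend on $\delta$. On the other hand, the approximate form of (\ref{A}) gives $\lambda(\gamma_1-\lambda)\le\delta$. If we take $\delta<\gamma_1\gamma_2/2$, this forces $\lambda\ge\gamma_1/2$, completing the induction.
\end{proof}

Proposition~\ref{good} and Theorem~\ref{gap} prove the first part of Theorem~\ref{main}.

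\section{The quantum search algorithm}\label{sec:alg}

Assume the conclusions of Theorem~\ref{gap}. We use the following form of the algorithm of \cite{GS}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Prepare the maximally mixed state, and set $S\leftarrow\emptyset$.
\While{$S\ne\cF$}
\State Select any flaw $f\notin S$, and measure the projector $P_{S+f}$.
\If{the outcome is $1$} set $S\leftarrow S+f$.
\Else
\State Apply the partial isometry from the polar decomposition of $\Pi_fP_S$.
\State Resample $f$, that is, replace the qudits $\var(f)$ by maximally mixed ones.
\State Set $S\leftarrow S\setminus\overline\Gamma(f)$.
\EndIf
\EndWhile
\end{algorithmic}
\caption{The quantum search algorithm}\label{alg}
\end{algorithm}

In our setting it is an exact sampler, just as the Moser--Tardos algorithm is on the extremal instances of \cite{GJL}.

\begin{proposition}\label{run}
Conditional on any history, the state at line 2 of Algorithm~\ref{alg} is $P_S/\tr P_S$. The probability of performing at least $t$ resamplings is at most $B^m(1+\eps)^{-t}$.
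\end{proposition}
\begin{proof}
The first claim holds initially. It is preserved by outcome $1$, since $P_{S+f}\le P_S$. After outcome $0$, the state is proportional to $P_S-P_{S+f}$. Let $U=S\setminus\overline\Gamma(f)$. By Theorem~\ref{gap}(2), the partial isometry takes this projector to $\Pi_fP_U$. The two factors act on disjoint qudits, so resampling leaves a state proportional to $P_U$.

This also shows that $\tr P_S-\tr P_{S+f}=p_f\tr P_U$. Comparing with Observation~\ref{sums}(2), we get $\tr P_S=q^n/W_S$ by induction. So the two outcomes have probabilities $W_S/W_{S+f}$ and $p_fW_S/W_U$. These telescope: for a fixed selection rule, a history which resamples $f_1,\dots,f_t$ and reaches the set $S$ has probability $p_{f_1}\cdots p_{f_t}/W_S$.

By Observation~\ref{sums}, the same formulas define a random process with $(1+\eps)p$ in place of $p$. In that process, the probability of this history is at least $(1+\eps)^tB^{-m}$ times as large. Now sum over the histories which end with the $t$-th resampling.
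\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Stop the algorithm after $t=O(m+\log\frac1\eta)$ resamplings. By Proposition~\ref{run}, this happens with probability at most $\eta/2$. There are at most $(m+1)(t+1)$ iterations.

We implement each iteration by singular value transformation \cite{GSLW}. Suppose that a matrix is given as a block of a unitary, and its nonzero singular values are at least $\sigma$. Then $O(\sigma^{-1}\log\frac1{\eta'})$ uses of the unitary and its inverse suffice to measure the projector onto its kernel coherently, or to apply its polar part on the complement of the kernel, with error $\eta'$.

The controlled reflections give such an encoding of $H_S/m$. By Theorem~\ref{gap}(1), we can therefore implement every $P_S$, with $\sigma=\Omega(1/m)$. This gives an encoding of $\Pi_fP_S$, for which $\sigma=\kappa/2$ by Theorem~\ref{gap}(2). Taking $\eta'$ polynomially small in $\eta/(mt)$ keeps the total error below $\eta$.
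\end{proof}

\section{Application to translation-invariant systems}\label{sec:lattice}

We now prove Theorem~\ref{lattice}. The flaws are edges of $\mathbb Z^D$, and they all use the same Gaussian matrix, with $r=\lfloor pq^2\rfloor$ rows and $N=q^2$ columns. By Proposition~\ref{criteria}(2), there are $\eps,B$ depending only on $p,D$ for which every finite edge set is $(\eps,B)$-bounded. The following statement replaces Proposition~\ref{good}.

\begin{proposition}\label{shared}
Fix a finite edge set and $0<\delta\le1$. The matrices $h_f$ are $\delta$-good with probability tending to one as $q\to\infty$.
\end{proposition}
\begin{proof}
Let $s=\lceil\log^2q\rceil$ and $K=8s$. Formulas (\ref{Ldef}) and (\ref{Rdef}) still hold, except that the symbols no longer carry the name $f$. We claim that $e_f=L_fL_f^*$ and $\ell_f=L_fR_f$ satisfy the relations of Definition~\ref{system} on $\cP_K$, up to errors of norm $o(1)$.

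The proof of Lemma~\ref{compare}, applied to a single flaw, shows that $L_f^*L_f=1+o(1)$ and $R_f^*R_f=1+o(1)$ in degrees $O(K)$. This gives the relations involving one flaw, and also $h_f=e_f-\sqrt p(\ell_f+\ell_f^*)+p+o(1)$.

For disjoint edges $f,g$, the only nonzero commutators between the two families are $[L_f^*,L_g]$, $[R_f^*,R_g]$ and their adjoints. The first is $N^{-1}\sum_{\alpha,a}|\alpha\rangle\langle a|\otimes|a\rangle\langle\alpha|$, which is $N^{-1}$ times a swap. Likewise, the second is $r^{-1}$ times a swap.

For $f\sim g$, consider a column of $L_f^*L_g$. We first add a symbol $c(\alpha,a)$, and then delete a symbol which matches the current values on $f$. If an old symbol is deleted, it determines the coordinate of $a$ at the shared qudit. If the new symbol is deleted, then a coordinate of $a$ is determined by the value at the other qudit of $f$. So there are $O(Kq)$ terms, each of size $O(K/q^2)$. The same holds for the rows, by symmetry. Hence $L_f^*L_g$ has norm $O(K^2/q)$ in degrees $O(K)$, and $e_fe_g=o(1)$. This proves the claim.

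Let $Y$ be one of the operators associated with (\ref{A}) or (\ref{B}). The claim gives $Y_{4s}\le25M$ for large $q$. Suppose that, for infinitely many $q$, some unit vector $(\phi_q,\zeta_q)$ of degree at most $4s$ has $Y$-value below $-\delta/2$. Pass to a subsequence along which all inner products converge among the vectors obtained from $\phi_q,\zeta_q$ by applying fixed words in $e_f,\ell_f,\ell_f^*$. The limits define a Hilbert space, on which these operators form an exact prepend system and $Y$ is not positive. This contradicts Proposition~\ref{model}.

So Lemma~\ref{moments} applies for all large $q$, and its failure probability tends to zero. The bounds $c_0\Pi_f\le h_f\le9\Pi_f$ follow as in Proposition~\ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Every finite edge set satisfies Shearer's criterion, so it is frustration-free by \cite{SMLM}. For the gap we use a finite-size argument in the manner of Knabe \cite{Knabe}.

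Fix a side length $L$, and let $\gamma'=\gamma_1/18$. By Proposition~\ref{shared} and Theorem~\ref{gap}, with probability tending to one, every set of edges in the cube $[L]^D$ has gap at least $\gamma'$. The same then holds in every translate of the cube.

Let $S$ be a finite edge set, and let $S_x$ consist of its edges inside $x+[L]^D$. Let $c_{fg}L^D$ be the number of translates which contain both $f$ and $g$. Then $c_{fg}\le1$ always, and $c_{fg}\ge1-2/L$ if $f\simeq g$. We have $\Pi_f\Pi_g\ge0$ for equal or disjoint edges, and $\Pi_f\Pi_g+\Pi_g\Pi_f\ge-\Pi_f-\Pi_g$ in general. Each edge meets fewer than $4D$ others, so
\[
H_S^2-L^{-D}\sum_xH_{S_x}^2=\sum_{f,g\in S}(1-c_{fg})\Pi_f\Pi_g\ge-\frac{8D}{L}H_S .
\]
Since $H_{S_x}^2\ge\gamma'H_{S_x}$, we conclude that
\[
H_S^2\ge\Bigl(\gamma'\bigl(1-\tfrac2L\bigr)-\tfrac{8D}{L}\Bigr)H_S .
\]
The constant $\gamma'$ does not depend on $L$. So a sufficiently large fixed $L$ gives a gap of at least $\gamma'/2$.
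\end{proof}

\end{document}
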